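# Barrier crossing by accreting scalar clouds at any density and any black hole mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a scalar field accreting onto a black hole can be carried classically over the barrier between two vacua. They used a dense, unlimited reservoir with $\mu M\approx0.5$, where $\mu$ and $M$ are the scalar and black hole masses, and the effect was expected for $\mu M\gtrsim1$. We prove, for the same nonlinear equation, that the crossing needs none of these conditions. For every $\mu M>0$ and every nonzero initial amplitude, a sufficiently large spherical cloud released from rest passes the barrier outside the horizon, within a time proportional to its radius. We also derive, for all $\mu M$, the late-time growth of a linear field fed by an unlimited reservoir.

---

***Introduction.*** — A field in a false vacuum is usually expected to leave it by tunnelling [1], and much work has asked whether black holes make this faster [2–4]. Marsden, Aurrekoetxea, Clough and Ferreira [5] found a classical route. In their simulations, accretion amplifies an oscillating scalar until it passes the barrier. This restores the symmetry near the black hole if the vacua are degenerate, and launches a true vacuum bubble if they are not.

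Their evidence comes from one mass, $\mu M\approx0.45$, and one ambient density, about 13% of the barrier height. The growth rate was read off the simulations. Extrapolation is delicate, since the black hole absorbs the field and attractive clouds can eject matter in bursts [6]. For the linear field, the stationary profiles, the free-fall scaling of the growth and a large-radius expansion are known [7–9].

Self-attraction can also amplify a field without a black hole. Collapsing boson stars reach large field values [10] and can nucleate true vacuum [11], as can colliding oscillons [12]. In these studies the passage over the barrier is found numerically.

In this work we prove that the barrier is crossed, with no lower limit on the density or on $\mu M$, and with a finite reservoir. The proof combines the negative mean pressure of an anharmonic oscillation [13] with a virial argument of Morawetz–Glassey type [14] and the test function method [15]. The main new ingredient is a bound on how fast a black hole can absorb a field that stays on one side of the potential. That bound is guided by the principle that certain one-dimensional hyperbolic systems transport fine oscillations without creating them [16]. We then compute the growth rate for an unlimited reservoir.

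***The model.*** — We use the test field of Ref. [5] on a Schwarzschild background,

$$
\nabla^\alpha\nabla_\alpha\phi=V'(\phi),\qquad V=\frac\lambda4(\phi^2-\eta^2)^2+\frac g3\eta(\phi+\eta)^3,\qquad g\le0 .\tag{1}
$$

The field starts near $\phi=-\eta$, where its mass is $\mu=\sqrt{2\lambda}\,\eta$. Until we discuss timescales, we set $\mu=1$ and use $u=(3\lambda-g)(\phi+\eta)/(2\lambda\eta)$. The potential becomes

$$
U=\frac{u^2}2-\frac{u^3}3+\frac{\kappa u^4}4,\qquad \kappa=\frac{2\lambda^2}{(3\lambda-g)^2}\in\left(0,\tfrac29\right].\tag{2}
$$

The top of the barrier is at $u_b\le3/2$. Let $u_e>u_b$ be the first positive zero of $U$. For $g=0$ this is the second vacuum, and we fix any $u_*\in(u_b,u_e)$. For $g<0$ we take $u_*=u_e$. In both cases $U\ge0$ for $u\le u_*$.

Let $t$ be Schwarzschild time, $f=1-2M/r$, and $x$ the tortoise coordinate, with $x=0$ at $r=3M$. With $s=t-x$, $v=t+x$ and $\psi=ru$, a spherical field obeys

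$$
\psi_{sv}=S\equiv-\frac f4\left(rU'(u)+\frac{2Mu}{r^2}\right).\tag{3}
$$

We release a cloud of size $R$ from rest,

$$
u(0,r)=F(r/R),\qquad u_t(0,r)=0 .\tag{4}
$$

Here $F\not\equiv0$ is any smooth, compactly supported function on $[0,\infty)$. An example is a uniform field of arbitrarily small amplitude, cut off smoothly at large radius. The solution is smooth and global, since the problem is one-dimensional and $U$ is bounded below. It is even in $t$.

Define

$$
\Lambda=r^2\left[\tfrac12(u_t^2-u_x^2)-fU\right],\quad p=r^2u_x^2+\Lambda,\quad e=p+2fr^2U,\quad j=r^2u_tu_x .
$$

These measure the tangential pressure, radial pressure, energy and inward energy flux. The field equation gives

$$
e_t=j_x,\qquad j_t=p_x+2MfU-\frac{2f}r\Lambda,\tag{5}
$$

$$
\Lambda=-fr^2W_0+\tfrac14\left[r^2(u^2)_{tt}-\big(r^2(u^2)_x\big)_x\right],\qquad W_0\equiv U-\tfrac12uU' .\tag{6}
$$

The conserved energy is $\int e\,dx=(E_0+o(1))R^3$, where $E_0=\int y^2U(F(y))\,dy$.

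The function $W_0$ changes sign at $u=0$. However, $UU'$ averages to zero over a homogeneous oscillation, which suggests using

$$
W\equiv W_0-\tfrac13UU'=\frac{u^4}{36}\left[10-9\kappa-(4+9\kappa)u+7\kappa u^2-3\kappa^2u^3\right].\tag{7}
$$

For $u\le0$ the bracket is at least $10-9\kappa$. For $0\le u\le3/2$ it is at least $10-4u-\kappa(9+9u-6u^2)\ge5/4$. For $u_b\le u\le u_*$ we have $W=U+|U'|(u/2+U/3)>0$. Hence, for some $c_0>0$,

$$
W\ge c_0u^4\qquad\text{for all }u\le u_* .\tag{8}
$$

***Results.*** — We first state the crossing theorem and prove it in four steps. We then turn to the timescale for an unlimited reservoir.

**Theorem.** *Fix $M>0$, $g\le0$, $u_*$ and $F$ as above. There are constants $\tau_*$ and $R_0$ such that, for every $R\ge R_0$, the solution with data (4) exceeds $u_*$ at some point with $r>2M$ and $0\le t\le2\tau_*R$.*

For degenerate vacua, the field therefore passes the symmetric point $\phi=0$ and comes as close as we wish to $\phi=+\eta$. For $g<0$, it passes the barrier and reaches values where $V$ is lower than in the false vacuum.

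We argue by contradiction. Put $T=\tau_*R$, with $\tau_*\ge1$ to be chosen at the end. Suppose that, along a sequence $R\to\infty$,

$$
u\le u_*\qquad\text{for }|t|\le2T,\ r>2M.\tag{9}
$$

Then $e\ge|j|$. The constants $c$, $C$ and those implied by $\lesssim$ depend only on $M$, $\kappa$, $u_*$ and $F$. By causality only $r\lesssim T$ matters. We tile $x\ge0$ by unit squares in $(t,x)$, called cells. For each cell, $\gamma$ denotes $\iint u_x^2$ over the concentric square of side 7.

*Local bounds.* — Assumption (9) bounds $u$ only from above. The equation converts it into bounds from below.

**Lemma 1.** *For $|t|\le3T/2$ and $x\ge-2$:*

*(a) $\iint|u|^3\lesssim1$ on every null rectangle with $\Delta s=L$, $\Delta v=1/L$ and $1\le L\le\max\{1,\min(r,T)/10\}$.*

*(b) $|u|\lesssim T^{1/2}r^{-1/4}$.*

*(c) $|u|\lesssim1+\gamma^{1/2}$ within unit distance of a cell. Hence $\iint_{\rm cell}u^4\lesssim1+\gamma^{1/2}$.*

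*(d) On $x=0$ with $t\ge0$, $|\psi_s|\lesssim1$ and $\int_t^{t+1}|u|^3dt\lesssim1$.*

*Proof.* By (9), $S\ge fr(c|u|^3-C)$. Let $\zeta$ be a product bump function, equal to 1 on the rectangle and supported in its double. There $r$ varies by a bounded factor and $f\gtrsim1$. Since the rectangle has unit area, $|(\zeta^6)_{sv}|\lesssim\zeta^4$. Multiplying (3) by $\zeta^6$ and integrating by parts gives $\iint\zeta^6|u|^3\lesssim1+\iint\zeta^4|u|$. Young's inequality yields (a).

For $|t|\le1$, the local energy inequality gives $|u|\lesssim1$. By evenness it remains to prove (b) and (c) for $t\ge1$. Integrating $S\ge-Cfr$ along null rays from $t=0$ gives

$$
\psi_v\ge-CT^2,\qquad \psi_s\ge-Cfr^2\qquad(t\ge0).\tag{10}
$$

Suppose $\psi(s_0,v_0)=-B$ with $B/r$ large, since otherwise there is nothing to prove. For $s\in[s_0-1,s_0]$ and $v\in[v_0-1,v_0]$, integrate (3) over $[s,s_0]\times[v,v_0]$:

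$$
\psi(s_0,v)+\psi(s,v_0)\le-B+\psi(s,v)+Cr\le-B+C'r .
$$

Take the supremum over $s$ and $v$ separately. It follows that $\psi\le-B/3$ along one entire side of this unit rectangle.

By (10), $\psi\le-B/4$ on a strip of width $\min(1,cB/T^2)$ to the past of that side. Then (a) gives $(B/r)^3B/T^2\lesssim1$, which is (b). For (c), apply $\sup|u|\le\int(|u|+|u_x|)\,dx$ on a unit interval about each point of that side, integrate in $t$, and use (a).

For (d), let $b(v)=1+\int_0^1|u(t=v-x,x)|\,dx$ when $v\ge1$, and $b=1$ otherwise. By (a), $b^3$ has bounded integral on unit intervals. By (10), $\psi$ can fall by at most a constant along an ingoing ray in $x\le1$. Thus $|u|\lesssim b(v)$ for $x\le0$, $t\ge0$. Since $f\lesssim e^{x/2M}$ there, integrating (3) along an outgoing ray gives

$$
|\psi_s(t,0)|\lesssim1+\int_{-\infty}^te^{(v-t)/4M}b^3\,dv\lesssim1 .\qquad\square
$$

*A limit on absorption.* — The cloud has energy of order $R^3$. A field obeying (9) might still pass this energy to the black hole in waves of very short wavelength. We show that such waves cannot be generated quickly enough.

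**Lemma 2.** *Under (9),*

$$
\int_0^T(u_t^2+u_x^2)\big|_{x=0}\,dt\lesssim\frac{T^3}{\ln^2T}.\tag{11}
$$

*Proof.* Write $q=\psi_v$, and let $q_0(v)=O(1)$ be its value at $t=0$.

(i) *Flux bounds.* On $x=0$ we have $j=q^2-\psi_s^2-fu(q+\psi_s)$, and $\int j\,dt$ cannot exceed the total energy. With Lemma 1(d), this gives

$$
\int_0^{T+2}q^2\big|_{x=0}\,dt\lesssim T^3 .\tag{12}
$$

Multiplying (3) by $4q$ gives

$$
2(q^2)_s+\left(fr^2U+Mf\psi^2/r^3\right)_v=O\big(r(1+u^4)\big).
$$

Consider the wedge $t\ge0$, $x\ge0$, $v\le T+2$. On it, $\iint r(1+u^4)\lesssim T^3$, by Lemma 1(c), Cauchy–Schwarz and $\iint r^2u_x^2\lesssim T^4$. Integrate the identity over the part of the wedge with $x\ge x_0$, and drop the positive term on $v=T+2$:

$$
\int q^2\big|_{x_0}dt\lesssim T^3+\int r^2(1+u^4)\big|_{x_0}dt .
$$

Integrating over $x_0$ gives, within the wedge,

$$
\iint_{\varrho\le r\le2\varrho}q^2\lesssim\varrho\,T^3 .\tag{13}
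$$

(ii) *An integral equation.* Let $\chi(v)$ fall smoothly from 1 to 0 on $[T,T+1]$, and let $\vartheta$ rise smoothly from 0 to 1 on $[1,2]$. For $v\ge0$ set

$$
Q(s,v)=\chi(v)\int_{-v}^{\bar s}S\,ds'=\chi(v)\,[q(\bar s,v)-q_0(v)],
$$

where $\bar s$ is the point of $[-v,v]$ nearest to $s$. Set $Q=0$ for $v<0$. We have $S_v=mq+O(1+|u|^3)$, where $m=-f(U''+2M/r^3)/4$. Define

$$
a=\vartheta(r/r_1)\,\vartheta(t+2)\,\chi(v-1)\,m,\qquad r_1=T^{2/9}.
$$

Then

$$
Q_v=\int_{-\infty}^s aQ\,ds'+Z,\qquad \int\sup_s|Z|\,dv\lesssim T^{5/2-1/36}.\tag{14}
$$

To check the bound, note that the terms from $\chi'$, from the limits of integration, from $mq_0$ and from $O(1+|u|^3)$ each contribute $O(T^2)$, by Lemma 1(a,d). The only other term comes from $r\le2r_1$. By Lemma 1(a,b) and (13),

$$
\iint_{r\le2r_1}(1+u^2)|q|\lesssim(r_1T^{3/2})^{1/2}(r_1T^3)^{1/2}=T^{5/2-1/36}.
$$

(iii) *High frequencies.* Take an even Schwartz function $k$ whose Fourier transform equals 1 on $[-1,1]$. For $1/T\ll\ell\ll1$, let $k_\ell(v)=k(v/\ell)/\ell$ and $P=1-k_\ell*$, acting in $v$. With $w=(1+|x|)^{5/8}$, the mean value theorem and Cauchy–Schwarz give

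$$
\iint\big|[P,a]Q\big|\lesssim\ell\,\|wa_v\|\,\|Q/w\|,
$$

where the norms are in $L^2(ds\,dv)$. By (12) and (13), $\|Q/w\|\lesssim T^{3/2}$.

The cutoffs in $t$ and $v$ contribute $O(T^{11/8})$ to $\|wa_v\|$. The rest of $a_v$ is bounded by $C(1+|u|)(|q|+1+|u|)/r$. By Lemma 1(b) and (13), the range $r\sim\varrho$ contributes

$$
\varrho^{5/8}\cdot T^{1/2}\varrho^{-1/4}\cdot\varrho^{-1}\cdot(\varrho T^3)^{1/2}=T^2\varrho^{-1/8}.
$$

On the strip $-1\le t\le0$, energy conservation replaces (13). Summing over dyadic $\varrho\ge r_1$ and applying $P$ to (14), we obtain

$$
PQ_v=\int_{-\infty}^s a\,PQ\,ds'+\tilde Z,\qquad \int\sup_s|\tilde Z|\,dv\le\mathcal E\equiv C\ell T\cdot T^{5/2-1/36}.\tag{15}
$$

Since $PQ$ has no frequencies below $1/\ell$, we can write $PQ=K(\cdot/\ell)*PQ_v$, as in Bohr's inequality. Here the Fourier transform of $K$ is smooth and equals $1/i\omega$ for $|\omega|\ge1$, so $K$ is bounded and rapidly decreasing.

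The support of $a$ lies in $-T-4\le s\le T+2$. Divide this range into consecutive intervals $I_i$ of length $\theta/\ell$, with $\theta<1$. Let $n_i(v)$ be the supremum of $|PQ_v|$ over $s\in I_i$. Then

$$
\int_{I_i}ds\int|a\,PQ|\,dv\lesssim\|n_i\|_1\,\sup_{|J|=\ell}\iint_{I_i\times J}|a| ,
$$

where $J$ runs over intervals in $v$.

The part of $I_i\times J$ with $r\sim\varrho\ge r_1$ is covered by boundedly many rectangles of Lemma 1(a), with $L=\min(\theta/\ell,\varrho/10)$. Since $|a|\lesssim1+u^2$, Hölder's inequality bounds its contribution by $C(\ell L)^{1/3}$. Only boundedly many dyadic ranges with $\varrho>\theta/\ell$ occur, so the total is $O(\theta^{1/3})$.

For a small fixed $\theta$, Eq. (15) therefore gives $\|n_i\|_1\le\mathcal E+\frac12\sum_{i'\le i}\|n_{i'}\|_1$, and so $\|n_i\|_1\le2^i\mathcal E$. There are $O(\ell T)$ intervals. Choose $\ell=c\ln T/T$ with $c$ small, and write $\hat Q(v)=Q(T+2,v)$. Then

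$$
\|P\hat Q_v\|_1\lesssim T^{5/2-1/72}.\tag{16}
$$

(iv) *Conclusion.* Let $G(t)=\chi(t)[\psi(t,0)-\psi(0,0)]$ for $t\ge0$, and zero otherwise. On $x=0$ we have $v=t$ and $\psi_t=q+\psi_s$. Lemma 1(b,d) shows that $\|G\|_\infty$, $\|G\|_2$ and $\|G'-\hat Q\|_2$ are all $O(T^{1/2})$. Moreover,

$$
\int\hat Q\,G'=-\int G\,P\hat Q_v+\int\hat Q\,(k_\ell*G)' .
$$

Hence $\|\hat Q\|_2^2\lesssim T^{3-1/72}+\ell^{-1}T^{1/2}\|\hat Q\|_2$, which gives $\|\hat Q\|_2^2\lesssim T^3/\ln^2T$. Since $ru_t=q+\psi_s$ and $ru_x=q-\psi_s-fu$, this proves (11). $\square$

*The mean pressure.* — The cloud may fragment on the Compton scale, so we cannot assume that it stays slowly varying. We need an inequality that survives fragmentation.

Put $\tau=t/R$ and $y=r/R$. For a quantity $X$, let $\langle X\rangle$ be the weak limit of the measures $X\,y^2dy\,d\tau$ on $x\ge0$, $|\tau|<\tau_*$, along a subsequence. Energy conservation ensures that $\langle u_x^2\rangle$ and $\langle u^4\rangle$ exist and have bounded mass per unit $\tau$. By Lemma 1, $\langle u^4\rangle$ has no mass on $y=0$.

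**Lemma 3.** $\langle W_0(u)\rangle\ge c_1\langle u^4\rangle-C_1\langle u_x^2\rangle$, *with $c_1,C_1>0$.*

*Proof.* It suffices to work in $y>0$. Let $\bar u=\beta*u$, where $\beta(x)\ge0$ is smooth, has unit integral and is supported in $[-1,1]$. Then $\bar u\le u_*$ and

$$
\bar u_{tt}=\beta*\left(u_{xx}+2fu_x/r-fU'(u)\right).
$$

Move the derivatives onto $\beta$ and use Lemma 1(a). Both $|\bar u|$ and $|\bar u_{tt}|$ then have bounded integrals on unit time intervals, so $\bar u$ and $\bar u_t$ are bounded.

Let $\epsilon=\bar u_{tt}+U'(\bar u)$ and $\xi=\int_{x-1}^{x+1}|u_x|$. On cells with $\gamma\le1$, Lemma 1(c) bounds $u$, so $|\epsilon|+|u-\bar u|\lesssim\xi+1/r$. On cells with $\gamma>1$, we have $\iint(1+|\epsilon|+u^4)\lesssim\gamma$. These cells therefore add at most $C\langle u_x^2\rangle$ to each error term below.

We use the identities

$$
(\bar u\,\bar u_t^3)_t=\bar u_t^4+3\bar u\,\bar u_t^2\,[\epsilon-U'(\bar u)],
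$$

$$
\left(\bar u_tU(\bar u)+\tfrac13\bar u_t^3\right)_t=-(UU')(\bar u)+[U(\bar u)+\bar u_t^2]\,\epsilon .
$$

The left sides are time derivatives of bounded functions, so their weak limits vanish. By Young's inequality, the first identity gives $\langle\bar u_t^4\rangle\lesssim\langle\bar u^4\rangle+\langle u_x^2\rangle$. The second then gives, for any $\sigma>0$,

$$
|\langle(UU')(\bar u)\rangle|\le\sigma\langle\bar u^4\rangle+C_\sigma\langle u_x^2\rangle .
$$

The same bound holds for $\langle|W_0(u)-W_0(\bar u)|\rangle$, because $W_0'=O(u^2)$ near zero. Similarly, $\langle u^4\rangle\lesssim\langle\bar u^4\rangle+\langle u_x^2\rangle$. Now apply (7) and (8) to $\bar u$ and take $\sigma$ small. $\square$

*Crossing the barrier.* — We show that the cloud contracts, and that without absorption it would contract further than its energy allows. Fix $\nu=\min\{1/2,1/(2C_1)\}$. For $0<\delta\le1$, let

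$$
h=(y+\delta)^{\nu-1},\qquad z=(1-\nu)(y+\delta)^{\nu-3}.
$$

Then $h''=(2-\nu)z$ and $\Delta h\equiv h''+2h'/y=-(\nu+2\delta/y)z$. Define

$$
Y_R=\frac1{R^3}\int_0^\infty He\,dx,\qquad \Pi_R=-\frac1{R^3}\int_0^\infty h'j\,dx,\qquad H=-\frac1R\int_x^\infty h'\,dx' .
$$

As $R\to\infty$, $H-h\to0$ uniformly. Equation (5) gives

$$
\frac{dY_R}{d\tau}=\Pi_R+o(1),\qquad \frac{d\Pi_R}{d\tau}\ge\frac1{R^3}\int_0^\infty f\left(h''r^2u_x^2+\Lambda\,\Delta h\right)dx-o(1).\tag{17}
$$

We have dropped the gravitational term $2MfU\ge0$. The $o(1)$ terms come from $x=0$, and they vanish in $L^1(d\tau)$ by Lemma 2. Since $\Pi_R$ is bounded, a subsequence of $Y_R$ converges uniformly to a continuous even function $Y$, with

$$
Y\le\delta^{\nu-1}E_0,\qquad Y(0)\ge Y_*\equiv\int\frac{y^2U(F)}{1+y}\,dy>0 .\tag{18}
$$

Test (17) against a smooth nonnegative function of $\tau$, insert (6), and integrate by parts. By Lemma 1(a,d) and (11), the bracket in (6) contributes $O(1/R)$ at fixed $\delta$ and $\tau_*$. We may therefore replace $\Lambda$ by $-fr^2W_0$.

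The part $\nu z$ of $-\Delta h$ is handled by Lemma 3, since $2-\nu-\nu C_1\ge1$. For the part $2\delta z/y$, cells with $x\le3$ contribute $o(1)$ by Lemma 1(a,b). On the other cells, Lemma 1(c) bounds the mean of the integrand by

$$
C\delta yz\,(1+\gamma^{1/2})\le\sigma zy^2\gamma+C_\sigma\,\delta(y+\delta)z .
$$

For small $\sigma$, the first term is absorbed by the $h''$ term. The second integrates to $C_\sigma\delta^\nu$. Thus, as distributions,

$$
Y''\ge c_2D-C_2\delta^\nu,\qquad D(\tau)\equiv\int z\,\langle u_x^2+u^4\rangle,\tag{19}
$$

where $c_2$ and $C_2$ do not depend on $\delta$ or $\tau_*$.

It remains to bound $D$ from below. By (6), the limiting energy measure is at most $C\langle u_x^2+u^2+u^4\rangle$. Choose $y_1\ge1$ with $E_0\,y_1^{-1/2}\le Y_*/4$, so that $y>y_1$ contributes at most $Y_*/4$ to $Y$. On $y\le y_1$ we have $h\lesssim z$ and $h^2\lesssim z$. Cauchy–Schwarz then gives

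$$
Y\le Y_*/4+C\,(D+\sqrt D).
$$

Hence $D\ge D_0>0$ whenever $Y\ge Y_*/2$, with $D_0$ independent of $\delta$ and $\tau_*$.

Now fix $\delta$ so that $C_2\delta^\nu\le c_2D_0/2$. Then $Y''\ge c_2D_0/2$ wherever $Y>Y_*/2$. Since $Y$ is even, continuity gives $Y\ge Y_*+c_2D_0\tau^2/4$ for all $|\tau|<\tau_*$. This contradicts (18) if $\tau_*^2>4\delta^{\nu-1}E_0/(c_2D_0)$. For such a $\tau_*$, assumption (9) fails for all large $R$, which proves the theorem. $\blacksquare$

*Timescale for an unlimited reservoir.* — We now restore $\mu$ and start from a homogeneous field $\phi+\eta=A$, with density $\rho_0=\mu^2A^2/2$. The following is a matched asymptotic calculation for the linearised equation, and is independent of the theorem.

At time $t$, the matter reaching the black hole comes from $r_0\sim(Mt^2)^{1/3}$. For $t\gg M$ and $t\gg1/(\mu^3M^2)$, both $M/r_0$ and the WKB parameter $(\mu^2Mr_0)^{-1/2}$ are small. Far from the hole, the field therefore follows radial Kepler orbits.

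Each shell arrives with frequency $\mu(1-M/r_0)\to\mu$. It matches onto the stationary solution of frequency $\mu$ that is ingoing at the horizon [8]. At large $r$ this solution is proportional to

$$
r^{-3/4}\left(e^{-2i\mu\sqrt{2Mr}}+\mathcal R\,e^{2i\mu\sqrt{2Mr}}\right).
$$

The absorbed fraction is $\Gamma(\mu M)=1-|\mathcal R|^2$, which is positive by conservation of the Wronskian. It tends to 1 for $\mu M\gg1$, and to $32\pi(\mu M)^3$ for $\mu M\ll1$ [17].

The reflected part is still bound, so it returns. A shell from $r_0$ arrives at the times

$$
t=(2n+1)\frac\pi2\sqrt{\frac{r_0^3}{2M}},\qquad n=0,1,2,\dots,
$$

carrying a fraction $(1-\Gamma)^n$ of its mass. The incoming power in the $n$th stream is therefore

$$
(1-\Gamma)^n\frac d{dt}\left(\frac{4\pi}3\rho_0r_0^3\right)=\frac{64}{3\pi}\,\frac{(1-\Gamma)^n}{(2n+1)^2}\,\rho_0Mt .
$$

To leading order, its phase is the Kepler action $3\mu Mt/r_0\propto(2n+1)^{2/3}t^{1/3}$. These phases drift apart, so interference between streams averages out.

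An oscillation of amplitude $A_h$ on the horizon delivers power $8\pi M^2\mu^2A_h^2$. Equating this to $\Gamma$ times the incoming power gives

$$
\frac{\overline{A_h^2}}{A^2}\simeq\frac{4\,\mathcal G}{3\pi^2}\,\frac tM,\qquad \mathcal G=\Gamma\sum_{n=0}^\infty\frac{(1-\Gamma)^n}{(2n+1)^2},\tag{20}
$$

where the bar averages over the beats and $t$ is read as advanced time on the horizon.

We can check this independently for $\mu M\ll1$. Expanding a constant in hydrogen $s$-states gives the bound-state part of the central amplitude as the Abel sum

$$
A\sum_{N\ge1}8N(-1)^{N-1}e^{i\mu^3M^2t/2N^2}.
$$

Poisson summation has stationary points at $N^3=\mu^3M^2t/[\pi(2n+1)]$. Each contributes a squared amplitude $128A^2\mu^3M^2t/[3\pi(2n+1)^2]$. This agrees term by term with (20) for $\Gamma=32\pi(\mu M)^3$.

The time needed to reach a mean square amplitude $A_h^2$ is thus

$$
t\simeq\frac{3\pi^2M}{4\,\mathcal G}\left(\frac{A_h}A\right)^2\approx\frac{3.6\times10^{-5}\,{\rm s}}{\mathcal G}\left(\frac M{M_\odot}\right)\left(\frac{A_h}A\right)^2 .\tag{21}
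$$

For $A=0.2\eta$ and $\mathcal G=1$, the values $A_h=\eta$ and $2\eta$ give about $185M$ and $740M$. They bracket the transition time of about $400M$ reported in Ref. [5], although this comparison takes (21) beyond the linear regime.

***Discussion.*** — We have shown that the barrier crossing found in Ref. [5] occurs for every $g\le0$, every black hole mass and every initial density, provided that the cloud is large enough. A field confined to one side of the potential makes the cloud contract, but it can pass only a vanishing fraction of the cloud's energy to the black hole in the time available. The argument allows for arbitrary spherical fragmentation and bursts.

For an unlimited reservoir, Eq. (20) replaces the measured growth rate with a formula for the linear stage at all $\mu M$. A light scalar grows more slowly, by the factor $\mathcal G\simeq4\pi^3(\mu M)^3$, but its linear growth does not saturate.

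The two results concern different driving forces. Gravity drives the growth in Eq. (20). The theorem uses the self-attraction of the field, and needs only that gravity also acts inwards and that absorption cannot keep up. It therefore does not say that a black hole is necessary for the crossing.

The theorem establishes the crossing, but not a lasting symmetric shell or an expanding bubble. The evidence for those later stages remains numerical [5,11]. We have no useful estimate of $R_0$, and we have not proved crossing for the exactly homogeneous nonlinear problem. We have also assumed spherical symmetry and neglected backreaction. The latter is consistent for small enough $\eta$ at fixed $\mu R$, since $\eta$ scales out of Eq. (3). Angular momentum adds a positive tangential pressure, and is the main obstacle to extending the argument to astrophysical clouds.
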